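# Strong Structural Controllability with Sign and Interval Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia, van Waarde, Trentelman and Camlibel characterized strong structural controllability of systems whose entries are zero, nonzero or arbitrary. We extend their theorem to systems whose entries may also be positive, negative, nonnegative or nonpositive, with no assumption on the eigenvalues or on the system graph. Such a system with $n$ states is controllable if and only if it passes the Hautus test at zero and at an explicit list of roots of unity. The number of tests is $2\sum_{q\le n}\varphi(q)$, where $\varphi$ is Euler's function, and this number is exactly optimal. Each test is equivalent to a coloring condition on the system graph. For signed systems with self-damping we obtain an exact color change rule, which runs in polynomial time for any fixed number of inputs. Finally, we classify all extensions of the zero/nonzero/arbitrary framework by finitely many rational intervals. The controllability problem is in P, coNP-complete, or complete for the universal theory of the reals, according to an explicit criterion.

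**Index Terms.** Strong structural controllability, sign controllability, pattern matrices, Farey fractions, computational complexity.

## I. Introduction

Controllability of a linear system
$$\dot x=Ax+Bu \tag{1}$$
must often be established before the entries of $A$ and $B$ are known. Mayeda and Yamada [2] studied when a zero/nonzero pattern alone guarantees it. Jia, van Waarde, Trentelman and Camlibel [1] settled this question for patterns with three kinds of entries: zero, nonzero and arbitrary. They showed that two rank tests suffice, and that both can be carried out by a color change rule on a graph.

A physical model usually provides more information. Masses, resistances and reaction rates are positive, and knowing this can change the answer.

**Example 1.** A voltage source drives a series $LC$ branch and a series $RC$ branch in parallel. The circuit has the form (1) with
$$A=\begin{bmatrix}0&\frac1{C_1}&0\\-\frac1L&0&0\\0&0&-\frac1{RC_2}\end{bmatrix},\qquad B=\begin{bmatrix}0\\ \frac1L\\ \frac1{RC_2}\end{bmatrix}.$$
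Each branch is controllable and their spectra are disjoint. Hence the circuit is controllable for all positive parameter values. Its zero/nonzero pattern nevertheless fails the test of [1], because reversing the sign of $A_{21}$ allows the branches to share an eigenvalue.

Now replace the $RC$ branch by a second $LC$ branch. No real eigenvalue is ever uncontrollable, yet controllability is lost when the two branches have the same frequency.

Patterns with prescribed signs have been studied since [3] under the name *sign controllability*. Exact combinatorial conditions are known for special classes [3]–[5]; see also [6] and the survey [7]. To our knowledge, no such condition has been available for general patterns. The second circuit shows the difficulty: nonreal eigenvalues must be taken into account, and there is a continuum of directions in which they can lie.

This paper makes the following contributions.

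1. We give necessary and sufficient rank conditions for patterns over all seven sign symbols. These patterns include those of [1] and all classical sign patterns.
2. We determine every set of points at which it suffices to apply the Hautus test. In particular, our list of points is as short as possible in every dimension $n\ge2$.
3. We turn the rank conditions into a necessary and sufficient coloring condition on the system graph.
4. For signed systems with self-damping, we give an exact color change rule.
5. We determine the complexity of the problem for every finite alphabet obtained by adding rational intervals, including known constants, to the three symbols of [1].

The entries vary independently throughout. Equality constraints between entries are studied in [8], [9] and are not considered here.

Sections II and III introduce the notation and the problem. Section IV states the results, and Section V compares them with earlier work. The proofs are in Section VI, and Section VII concludes.

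## II. Preliminaries

A *symbol* is a nonempty subset of $\mathbb R$. Exactly seven symbols are invariant under multiplication by positive numbers:
$$0=\{0\},\quad +=(0,\infty),\quad -=(-\infty,0),\quad \oplus=[0,\infty),\quad \ominus=(-\infty,0],\quad \ast=\mathbb R\setminus\{0\},\quad ?=\mathbb R.$$
We denote the set of these *sign symbols* by $\Sigma$. For a symbol $S$ and $z\in\mathbb C$ we put $Sz=\{sz\mid s\in S\}$. Sums of sets are Minkowski sums.

A *pattern matrix* $\mathcal M$ is a matrix of symbols. Its *members* are the real matrices $M$ with $M_{ij}\in\mathcal M_{ij}$ for all $i,j$. It *has full row rank* if all its members do. If $\mathcal M$ has size $n\times(n+m)$, its graph $G(\mathcal M)$ has *state nodes* $1,\dots,n$ and *input nodes* $n+1,\dots,n+m$. Whenever $\mathcal M_{ij}\ne0$ there is an edge $(j,i)$ with label $\mathcal M_{ij}$, and $i$ is called an out-neighbor of $j$.

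We write $\mathrm i$ for the imaginary unit and put $\omega(\theta)=e^{\mathrm i\pi\theta}$.

Let $n\ge2$. The Farey set $F_n$ consists of the fractions in $[0,1]$ with denominator at most $n$. It has $\Phi(n)+1$ elements, where
$$\Phi(n)=\sum_{q=1}^n\varphi(q)\sim\frac{3n^2}{\pi^2}.$$
The *cells* of order $n$ are the points of $F_n$ and the open intervals between consecutive points. All cells except $(0,1/n)$ and $(1-1/n,1)$ are called *essential*. There are $2\Phi(n)-1$ essential cells.

Let $T_n$ consist of $F_n$ and the mediants $\frac{a+c}{b+d}$ of the essential intervals $(\frac ab,\frac cd)$, with endpoints in lowest terms. Thus $T_n$ has one point in each essential cell, and its denominators are at most $2n$. For instance,
$$T_3=\{0,\tfrac13,\tfrac25,\tfrac12,\tfrac35,\tfrac23,1\}.$$

The class $\exists\mathbb R\supseteq\mathrm{NP}$ consists of the problems that reduce in polynomial time to the solvability of polynomial equations and inequalities over $\mathbb R$ [10]. The complements of these problems form the class $\forall\mathbb R$.

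## III. Problem formulation

A *structured system* is a pair $(\mathcal A,\mathcal B)$ of pattern matrices of sizes $n\times n$ and $n\times m$. We assume $n\ge2$ and write $\mathcal M=[\mathcal A\ \ \mathcal B]$.

**Definition 2.** The system $(\mathcal A,\mathcal B)$ is *(strongly structurally) controllable* if every member $(A,B)$ is controllable. It is *stabilizable* if every member is stabilizable.

For $\lambda\in\mathbb C$, we say that $[\mathcal A-\lambda I\ \ \mathcal B]$ has full row rank if $[A-\lambda I\ \ B]$ does for every member. Let $\Lambda=\Lambda(\mathcal A,\mathcal B)$ be the set of $\lambda$ for which this fails. By the Hautus test, controllability means $\Lambda=\varnothing$. Stabilizability means that $\Lambda$ lies in the open left half-plane.

**Problem 3.** Characterize controllability of structured systems over $\Sigma$ by a finite combinatorial condition, and determine to which other symbols such a characterization extends.

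The result to be generalized is as follows. For a pattern over $\{0,\ast,?\}$, start with all nodes white. Repeatedly color a node $i$ black if it is the only white out-neighbor of some node $j$ and the edge $(j,i)$ has label $\ast$. The graph is *colorable* if all state nodes become black.

**Theorem 4** ([1]). *Let $(\mathcal A,\mathcal B)$ be a system over $\{0,\ast,?\}$. Obtain $\bar{\mathcal A}$ from $\mathcal A$ by replacing each diagonal $0$ by $\ast$ and every other diagonal entry by $?$. The following are equivalent:*

1. *The system is controllable.*
2. *Both $[\mathcal A\ \ \mathcal B]$ and $[\bar{\mathcal A}\ \ \mathcal B]$ have full row rank.*
3. *The graphs of both these matrices are colorable.*

## IV. Main results

We begin with rank conditions and their optimality, continue with graph theoretic conditions, and end with interval symbols.

**Theorem 5.** *A system $(\mathcal A,\mathcal B)$ over $\Sigma$ with $n$ states is controllable if and only if the following conditions hold:*

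1. *$[\mathcal A\ \ \mathcal B]$ has full row rank.*
2. *$[\mathcal A-\omega(\theta)I\ \ \mathcal B]$ has full row rank for every $\theta\in T_n$.*

None of these tests can be omitted, and no other choice of points gives a shorter list. To make this precise, call $L\subseteq\mathbb C$ a *test set* for dimension $n$ if every system over $\Sigma$ with $n$ states and $\Lambda\cap L=\varnothing$ is controllable. For a cell $C$, put
$$R_C=\{\rho\,\omega(\pm\theta)\mid \rho>0,\ \theta\in C\}.$$

**Theorem 6.** *A set $L$ is a test set for dimension $n$ if and only if it contains $0$ and meets $R_C$ for every essential cell $C$ of order $n$. Hence the smallest test sets have exactly $2\Phi(n)$ elements. Moreover, $\{0\}$ and each of these sets $R_C$ is equal to $\Lambda$ for some system over $\{0,+,-\}$ with $n$ states.*

Next we express the tests in terms of $G(\mathcal M)$. A subset of $\mathbb Z_{2N}$ is *balanced* in each of three cases:

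- it is empty;
- it has the form $\{k,k+N\}$;
- it has at least two elements, and all gaps between cyclically consecutive elements are smaller than $N$.

An *$N$-coloring* is a map $c:W\to\mathbb Z_{2N}$ defined on a nonempty set $W$ of state nodes. It may come with a *shift* $r\in\mathbb Z_{2N}$. Every node $j$, including every input node, collects colors as follows.

1. For each edge $(j,i)$ with $i\in W$, it chooses a sign that occurs in the label of the edge. It collects $c(i)$ for a positive sign, $c(i)+N$ for a negative sign, and nothing for zero.
2. If there is a shift and $j\in W$, it also collects $c(j)+r+N$.

The coloring is *balanced* if every node can make its choices so that it collects a balanced set.

**Example 7.** Consider
$$\mathcal A=\begin{bmatrix}0&0&-\\+&0&-\\0&+&0\end{bmatrix},\qquad \mathcal B=\begin{bmatrix}-\\+\\-\end{bmatrix}.$$
The $5$-coloring $c=(0,2,4)$ with shift $2$ is balanced, since the four nodes collect $\{2,7\}$, $\{4,9\}$, $\{1,5,7\}$ and $\{2,5,9\}$. The proof of Theorem 6 shows that $\Lambda=R_{(1/3,1/2)}$. So this system passes every test of Theorem 5 except the one at $\theta=2/5$.

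**Theorem 8.** *A system over $\Sigma$ with $n$ states is controllable if and only if the following conditions hold:*

1. *$G(\mathcal M)$ has no balanced $1$-coloring without shift.*
2. *For every $p/q\in T_n$, $G(\mathcal M)$ has no balanced $nq$-coloring with shift $np$.*

Thus at most $4n^2$ colors are used. This order of magnitude is also optimal: for $n\ge4$ there are uncontrollable systems whose balanced colorings all have $N\ge n^2/4$ (Section VI-C).

**Corollary 9.** *Consider systems over $\Sigma$.*

1. *Stabilizability is equivalent to the conditions of Theorem 5, or of Theorem 8, with $T_n$ replaced by $T_n\cap[0,\frac12]$.*
2. *Controllability and stabilizability can be decided in polynomial time on any class of systems for which the undirected graph underlying $G(\mathcal M)$ has bounded treewidth.*

In many networks every state is allowed to damp itself. In that case a color change rule is again exact, provided several nodes may act together. Let $\mathcal M[Y,X]$ denote the submatrix with rows $Y$ and columns $X$. The procedure is as follows.

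1. Color the input nodes black and the state nodes white.
2. If a set $X$ of black nodes has a nonempty set $Y$ of white out-neighbors, and $\mathcal M[Y,X]$ has full row rank, color $Y$ black.
3. Repeat step 2 as long as possible.

**Theorem 10.** *Suppose that the diagonal entries of $\mathcal A$ all lie in $\{-,\ominus,\ast,?\}$, or all lie in $\{+,\oplus,\ast,?\}$. Suppose that the other entries of $\mathcal M$ lie in $\{0,+,-,\ast,?\}$. Then $(\mathcal A,\mathcal B)$ is controllable if and only if the procedure colors all nodes black. The procedure can be carried out in time $6^m\operatorname{poly}(n,m)$.*

We now allow magnitude information as well. An *interval alphabet* is a finite set $\Gamma$ of symbols that consists of $0,\ast,?$ and intervals with rational or infinite endpoints. The intervals may be open, closed or half-open. Single points, which represent known entries, are allowed.

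We call $\Gamma$ *scalable* if all its symbols are closed under multiplication by $(0,1]$, or all are closed under multiplication by $[1,\infty)$. For a symbol $S$, let $\operatorname{sgn}S=\{ts\mid t>0,\ s\in S\}\in\Sigma$.

**Theorem 11.** *Fix an interval alphabet $\Gamma$. If $\Gamma$ is scalable, then replacing every symbol $S$ by $\operatorname{sgn}S$ does not affect controllability, so Theorems 5 and 8 apply. The problem of deciding controllability of systems over $\Gamma$ is*

1. *in P, if $\Gamma$ is scalable and $\operatorname{sgn}\Gamma$ is contained in $\{0,\ast,?,\oplus\}$ or in $\{0,\ast,?,\ominus\}$;*
2. *coNP-complete, for every other scalable $\Gamma$;*
3. *$\forall\mathbb R$-complete, if $\Gamma$ is not scalable.*

*In case 1, Theorem 4 gives the answer once $\oplus$ or $\ominus$ has been replaced by $?$.*

For example, adding $[0,1]$ to $\{0,\ast,?\}$ gives case 1, adding $(0,1]$ gives case 2, and adding $\{1\}$ or $(1,2)$ gives case 3.

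Unless $\mathrm P=\mathrm{NP}$, case 1 lists all interval alphabets that admit a polynomial-time test. Unless $\mathrm{NP}=\exists\mathbb R$, the scalable alphabets are exactly those for which uncontrollability has efficiently verifiable certificates, such as the colorings of Theorem 8.

Very little sign information is needed to make the problem hard.

**Theorem 12.** *For systems over $\Sigma$ with at most one entry outside $\{0,\ast,?\}$, controllability can be decided in polynomial time. With two such entries it is coNP-complete, even for systems with $\Lambda\cap\mathbb R=\varnothing$.*

## V. Discussion of existing results

### A. Algebraic conditions

Theorem 4 is the case in which the tests of Theorem 5 collapse. Over $\{0,\ast,?\}$, the pattern $[\bar{\mathcal A}\ \ \mathcal B]$ contains every matrix $[A-I\ \ B]$. Conversely, Section VI-F shows that $1\in\Lambda$ whenever this pattern fails to have full row rank. The second rank condition of [1] is therefore our test at $\theta=0$, and for these three symbols it implies the tests at all other $\theta$.

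Johnson, Mehrmann and Olesky [3] treated a nonnegative $A$ with a single positive input vector. Tsatsomeros [4] gave sufficient conditions and proved them necessary for so-called strict systems, whose diagonal entries must, among other requirements, be nonzero and of one sign. That paper also reformulates the Kalman condition for general patterns.

The closest earlier result is due to Hartung, Reissig and Svaricek [5]. They give a combinatorial condition for the real eigenvalues, and thereby characterize sign controllability when the pattern allows no other eigenvalues. In our terms this corresponds to the tests at $0$, $1$ and $-1$. Theorem 5 removes the assumption on the spectrum, and Theorem 6 shows that exactly $2\Phi(n)-3$ further tests are needed to do so.

Testing a null vector column by column is standard for sign patterns [11] and ray patterns [12]. Our cycle argument is akin to the one that bounds the numerator of the circular chromatic number [13]. Farey fractions also govern the eigenvalues of stochastic matrices [14], and the two inessential cells parallel Kellogg's wedge for $P$-matrices [15].

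### B. Graph theoretic conditions

The signed zero forcing rules of Goldberg and Berman [16] were used by Mousavi, Haeri and Mesbahi [6] to obtain sufficient conditions for controllability of real eigenvalues. Theorem 8 is necessary and sufficient and covers all eigenvalues.

Theorem 10 applies to the systems of [1] that have no zero diagonal entry, and to their signed versions. The reduction to one real eigenvalue under a diagonal condition is related to [4]. A rule that colors several nodes at once appears, as a sufficient condition for graphs with equal weights, in [8]. What Theorem 10 adds is exactness, together with a running time that is exponential only in $m$.

### C. Complexity

Hardness for general patterns over $\{0,+,-\}$ is known. It follows from the coNP-completeness of the full row rank problem [11]; see also [4], [5]. Taking all entries of $\mathcal A$ equal to $?$ shows in the same way that the dependence on $m$ in Theorem 10 cannot be polynomial unless $\mathrm P=\mathrm{NP}$. NP-hardness is also known for interval nonsingularity [17] and for controllability under affine perturbations [18].

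Theorems 11 and 12 add a certificate valid for all eigenvalues, the threshold of two signed entries, and the full classification.

## VI. Proofs

Different columns of $\mathcal M$ can be chosen independently. Hence $\lambda\in\Lambda$ if and only if there is a nonzero $z\in\mathbb C^n$ such that
$$\lambda z_j\in\sum_{i=1}^n\mathcal M_{ij}z_i,\qquad j=1,\dots,n+m, \tag{2}$$
where $z_j:=0$ for $j>n$. We call $z$ a *witness* for $\lambda$. If $\lambda$ is real, the witness can be taken real.

The set $\Lambda$ is closed under conjugation. Over $\Sigma$, condition (2) is unaffected if $\lambda$ or any single $z_i$ is multiplied by a positive number. So $\Lambda$ is then a cone, and the nonzero entries of a witness can be taken of modulus one.

### A. Proof of Theorem 5

We need three lemmas. In the last two, the system is over $\Sigma$.

**Lemma 13.** *Let $\beta_1,\dots,\beta_k\in\mathbb R$ with $k\ge1$. Some combination of the $\omega(\beta_l)$ with strictly positive coefficients vanishes if and only if one of the following holds:*

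*(a) all differences $\beta_{l'}-\beta_l$ are integers, and at least one is odd;*

*(b) for every $l$ there is an $l'$ with $\beta_{l'}-\beta_l\in(0,1)+2\mathbb Z$.*

*Proof.* Condition (b) says that all angular gaps between the vectors are smaller than $\pi$. Equivalently, no closed half-plane bounded by a line through $0$ contains them all. In that case Stiemke's theorem of the alternative gives the required combination.

If (b) fails, all the vectors lie in such a half-plane. A strictly positive combination can then vanish exactly when they all lie on its boundary and both boundary directions occur. This is (a). ∎

**Lemma 14.** *Let $\theta,\theta'$ lie in the same cell of order $n$, and let $\omega(\theta)\in\Lambda$. Then $\omega(\theta')\in\Lambda$. If $\theta'=p/q$, then $\omega(\theta')$ has a witness whose nonzero entries are $2nq$-th roots of unity.*

*Proof.* Take a witness for $\omega(\theta)$ with support $W$ and entries $z_i=\omega(\alpha_i)$, $i\in W$. Let $M$ be a member that realizes (2). The equation for column $j$ says that a strictly positive combination of the following vectors vanishes:

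- $\omega(\alpha_i)$, for $i\in W$ with $M_{ij}>0$;
- $\omega(\alpha_i+1)$, for $i\in W$ with $M_{ij}<0$;
- $\omega(\alpha_j+\theta+1)$, if $j\in W$.

Conversely, any such vanishing combination gives (2) for column $j$, after normalizing the coefficient of the last vector if it is present.

For all $i,k\in W$ and $e\in\{0,1\}$, record the relation
$$\alpha_i-\alpha_k+e\theta=h\qquad\text{or}\qquad h<\alpha_i-\alpha_k+e\theta<h+1$$
that holds with $h\in\mathbb Z$. By Lemma 13, any $\alpha'\in\mathbb R^W$ that satisfies the same relations with $\theta'$ in place of $\theta$ defines a witness for $\omega(\theta')$.

Each relation is a pair of inequalities, weak or strict, of the form
$$\alpha_i-\alpha_k\le h+e\theta\quad\text{or}\quad \alpha_i-\alpha_k< h+e\theta,\qquad h\in\mathbb Z,\ e\in\{-1,0,1\}.$$
Represent such an inequality by an arc from $k$ to $i$ with weight $h+e\theta$. This gives a multigraph on $W$, possibly with loops.

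A simple cycle has at most $n$ arcs, so its weight is $H+E\theta$ with integers $H,E$ and $|E|\le n$. Adding the inequalities along the cycle shows that this weight is nonnegative. It is positive if the cycle contains a strict arc.

If $E\neq0$, the zero of $t\mapsto H+Et$ has denominator at most $n$. This function therefore has constant sign on each cell. Hence the cycle weights have the same signs at $\theta'$ as at $\theta$.

From now on use the weights at $\theta'$. Choose $\varepsilon>0$ so that every simple cycle with a strict arc has weight at least $n\varepsilon$. If $\theta'=p/q$, positive cycle weights are at least $1/q$, and we take $\varepsilon=1/(nq)$. Subtract $\varepsilon$ from the weight of every strict arc. There is still no negative cycle.

Let $\alpha'_i$ be the least weight of a walk that ends at $i$, the empty walk included. Then $\alpha'_i-\alpha'_k$ is at most the modified weight of any arc from $k$ to $i$. So all recorded relations hold. If $\theta'=p/q$, all modified weights, and hence all $\alpha_i'$, lie in $\frac1{nq}\mathbb Z$. ∎

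**Lemma 15.** *Let $\omega(\theta)\in\Lambda$. If $0<\theta<1/n$, then $1\in\Lambda$. If $1-1/n<\theta<1$, then $-1\in\Lambda$.*

*Proof.* Let $0<\theta<1/n$ and $\lambda=\omega(\theta)$, and take a witness with nonzero entries $z_i=\omega(\alpha_i)$, $i\in W$. The intervals $[\alpha_i,\alpha_i+\theta]$ have total length less than one. So some $\gamma$ lies in none of them modulo $1$.

Put $f(w)=\operatorname{Im}(\omega(-\gamma)w)$. For $i\in W$, the numbers $f(z_i)$ and $f(\lambda z_i)$ are nonzero and have the same sign. Applying the real-linear map $f$ to (2) therefore shows that $(f(z_i))_i$ is a witness for $1$.

The second claim follows by applying the first to $(-\mathcal A,\mathcal B)$ and conjugating. ∎

The conditions of Theorem 5 are necessary by the Hautus test. Conversely, suppose that $\Lambda\ne\varnothing$ and $0\notin\Lambda$. Then $\omega(\theta)\in\Lambda$ for some $\theta\in[0,1]$. By Lemma 15, we may take $\theta$ in an essential cell. By Lemma 14, we may take $\theta\in T_n$. So condition 2 fails. ∎

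### B. Proof of Theorem 6

By Lemmas 14 and 15, a nonempty $\Lambda$ contains $0$ or an entire set $R_C$ with $C$ essential. This proves the "if" part. The sets $\{0\}$ and $R_C$ are pairwise disjoint, so it remains to realize each of them as $\Lambda$.

For $\{0\}$, $R_{\{0\}}$ and $R_{\{1\}}$, take $\mathcal A$ diagonal with entries $0$, $+$ and $-$, respectively. Give each state except the first an input of its own.

Now let $C\subset(0,1)$ be essential. Fix $\theta_0\in C$, and let $s_k\in\{0,+,-\}$ be the sign of $\sin(k\pi\theta_0)$. Note that $s_1=+$. Number the states $0,\dots,n-1$, and define the system by letting (2) read
$$\begin{aligned}
\lambda z_{k-1}&\in(+)z_k, &&1\le k\le n-1,\\
\lambda z_{n-1}&\in s_nz_1+(-s_{n-1})z_0,\\
0&\in(-)z_k+s_kz_1+(-s_{k-1})z_0, &&2\le k\le n-1.
\end{aligned}$$
The first two lines give the columns of $\mathcal A$, and the last gives those of $\mathcal B$. For $n=2$, let $\mathcal B$ be a zero column.

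If $\lambda=0$, the first line gives $z_1=\dots=z_{n-1}=0$. The last line with $k=2$, or the second line if $n=2$, then gives $z_0=0$. So $0\notin\Lambda$.

If $\lambda\ne0$, the first line says that $z_k$ is a positive multiple of $\lambda^kz_0$. Therefore $\lambda\in\Lambda$ if and only if
$$\lambda^k\in s_k\lambda+(-s_{k-1}),\qquad 2\le k\le n. \tag{3}$$

Let $\lambda=\omega(\theta)$ with $0<\theta<1$. The numbers $1,\lambda$ form a real basis of $\mathbb C$, and
$$\sin(\pi\theta)\,\lambda^k=\sin(k\pi\theta)\,\lambda-\sin((k-1)\pi\theta).$$
So (3) holds exactly when $\sin(k\pi\theta)$ has sign $s_k$ for all $k\le n$. This is true for $\theta\in C$.

Suppose that $\theta\notin C$. Partition $\mathbb R$ into the integers and the open intervals between them. Let $k$ be the least positive integer for which $k\theta$ and $k\theta_0$ lie in different pieces. Then $2\le k\le n$. Both $(k-1)\theta$ and $(k-1)\theta_0$ lie in some $[h,h+1)$ with $h\in\mathbb Z$. Hence $k\theta$ and $k\theta_0$ lie in $(h,h+2)$. The function $\sin(\pi t)$ has three different signs on the three pieces of this interval, so (3) fails.

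For $\lambda=1$, condition (3) requires $s_k=+$ or $s_{k-1}=-$ for each $k$. By induction, all $s_k$ are then $+$. This means $\theta_0<1/n$, which is impossible because $C$ is essential.

For $\lambda=-1$, multiply (3) by $(-1)^k$. This gives the previous condition for the signs $(-1)^{k-1}s_k$, which are those of $1-\theta_0$. It fails for the same reason. Thus $\Lambda=R_C$. ∎

### C. Proof of Theorem 8 and Corollary 9

Given an $N$-coloring, put $z_i=\omega(c(i)/N)$ for $i\in W$ and $z_i=0$ otherwise. Put $\lambda=\omega(r/N)$ if there is a shift $r$, and $\lambda=0$ if there is none. By Lemma 13, node $j$ can collect a balanced set exactly when (2) holds for column $j$. So balanced colorings correspond to witnesses whose nonzero entries are $2N$-th roots of unity.

If $0\in\Lambda$, there is a witness with entries in $\{0,\pm1\}$. For $\lambda=\omega(p/q)$, Lemma 14 provides a witness with $N=nq$. Theorem 8 now follows from Theorem 5.

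For the lower bound on $N$, let $q=\lceil n/2\rceil$. Take the $q$-state system of Section VI-B for the cell $\{1/q\}$. Add states $y_1,\dots,y_{n-q}$ whose columns in $\mathcal A$ consist entirely of $?$. Add input columns that express
$$y_l\in(+)z_0+(+)y_{l-1},\qquad y_0:=z_1.$$
The new system is uncontrollable. In each of its witnesses, $z_0$ and $z_1$ form an angle $\pi/q$, and the $y_l$ have distinct directions strictly inside that angle. Hence $N\ge q(n-q+1)\ge n^2/4$.

Part 1 of Corollary 9 follows from Lemmas 14 and 15, because $[0,\frac12]$ is a union of cells.

For part 2, search for each of the $O(n^2)$ types of balanced coloring by dynamic programming over a tree decomposition [19, Ch. 7]. For each node in the current bag, store two items:

- its color, or the fact that it is not in $W$;
- the set of strictly positive combinations of the roots of unity it has collected so far.

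This set is $\{0\}$, an open ray, a line, an open sector of angle at most $\pi$, or $\mathbb C$. Its bounding directions are $2N$-th roots of unity, so there are $O(N^2)$ possibilities. Processing an edge and joining two branches both amount to Minkowski addition. A node may be forgotten only if its set, with the shift term included, contains $0$. One further bit records whether $W\neq\varnothing$. For treewidth $w$ there are $N^{O(w)}$ states per bag, and $N\le2n^2$. ∎

### D. Proof of Theorem 10

Every witness $z$ vanishes on the black nodes. This holds initially by convention. If it holds before a step, then (2) for $j\in X$ says that $(z_i)_{i\in Y}$ is a left null vector of a member of $\mathcal M[Y,X]$. So $z$ vanishes on $Y$ as well. If all nodes become black, the system is therefore controllable.

Conversely, suppose that the procedure stops with a nonempty white set $W$. Consider the real vectors $x$, supported in $W$, that satisfy
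$$0\in\sum_{i\in W}\mathcal M_{ij}x_i\qquad\text{for every black node }j. \tag{4}$$
The zero vector is one of them. Choose one whose support $S$ is as large as possible. We claim that $S=W$.

Suppose that $Y=W\setminus S$ is nonempty, and let $X$ be the set of black nodes with no out-neighbor in $S$. If $\mathcal M[Y,X]$ had full row rank, then $Y$ would be the set of white out-neighbors of $X$, and the rule would apply. Hence there is a real $y\ne0$, supported in $Y$, that satisfies (4) for all $j\in X$. So does $x+y$.

For a black node $j\notin X$, the set $\sum_{i\in S}\mathcal M_{ij}x_i$ is a nonempty sum of symbols from $\{+,-,\ast,?\}$, so it is itself one of these. It contains $0$, and therefore equals $\mathbb R$. Thus $x+y$ satisfies (4) for this $j$ too. This contradicts the choice of $x$ and proves the claim.

Assume that all diagonal symbols contain the negative numbers; the other case follows by negating $\mathcal A$. For $j\in W$, choose the off-diagonal entries of column $j$ so small that
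$$A_{jj}:=-1-\sum_{i\ne j}A_{ij}x_i/x_j$$
is negative. Together with (4), this makes $x$ a witness for $-1$. The system is not controllable.

For the running time, call a black node *active* if it has a white out-neighbor. Initially at most $m$ nodes are active. A step creates $|Y|$ black nodes. It also deactivates at least $|Y|$ nodes, since $\mathcal M[Y,X]$ has at least $|Y|$ nonzero columns. So there are never more than $m$ active nodes.

It suffices to try the at most $2^m$ sets $X$ of active nodes. Full row rank requires $|Y|\le m$, and can then be decided by checking $3^{|Y|}$ sign vectors. There are at most $n$ steps. ∎

### E. Proof of Theorem 12

Replacing $(A,B)$ by $(-A,-B)$ preserves controllability and the symbols $0,\ast,?$. A single entry $+$ or $-$ may therefore be replaced by $\ast$, and a single entry $\oplus$ or $\ominus$ by $?$. Theorem 4 then gives the first claim. Membership in coNP follows from Theorem 8: a balanced coloring, together with the sign choices, certifies uncontrollability.

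For hardness, we use the same letter for a state and for its entry in a witness. A *constraint* is a relation $0\in S_1u_1+\dots+S_ku_k$ between distinct states. It is imposed by adding a column to $\mathcal B$. Write $\langle\cdot\rangle$ for the real span in $\mathbb C$. The relation $u\in\langle v_1,\dots,v_k\rangle$ is a constraint, with symbol $\ast$ at $u$ and $?$ at each $v_l$.

We use one of two *cores*.

(a) For a symbol $P\subseteq(0,\infty)$, take states $g,h,g'$ with
$$\lambda g\in Ph,\qquad \lambda h\in Pg',\qquad 0\in Pg+Pg'.$$

(b) For $S_1\in\{+,\oplus\}$ and $S_2\in\{-,\ominus\}$, take states $g,h,g',h'$ with
$$\lambda g\in S_1h,\qquad \lambda h\in S_2g,\qquad \lambda g'\in\ast g,\qquad \lambda h'\in\ast h.$$

Given a list of constraints on $g$, $h$ and further states, form a system from a core and this list. Impose $u\in\langle g,h\rangle$ for every state $u$ other than $g,h$. Fill all columns of $\mathcal A$ not specified by the core with $?$.

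**Lemma 16.** *The resulting system satisfies $\Lambda\cap\mathbb R=\varnothing$. It is uncontrollable if and only if the list has a complex solution in which $g$ and $h$ are linearly independent over $\mathbb R$.*

*Proof.* In any witness, $(g,h)\ne(0,0)$.

In core (a), $g=0$ would give $h=0$, so $g\ne0$. Moreover $\lambda^2g$ is a positive multiple of $g'$, and hence a negative multiple of $g$.

In core (b), the last two relations give $\lambda\ne0$. The first two then show that $g$ and $h$ are both nonzero, and that $\lambda^2g$ is a negative multiple of $g$.

In both cases $\lambda^2<0$, and $h$ is a positive multiple of $\lambda g$. So $\lambda$ is not real, and $g,h$ are independent.

Conversely, constraints are invariant under real-linear bijections of $\mathbb C$. Given a solution with $g,h$ independent, we may thus assume $g=1$ and $h=\mathrm i$. In (a), take $g'=-1$ and $\lambda=s\mathrm i$ with $s\in P$. In (b), take $\lambda=\mathrm i$, $g'=-\mathrm i$ and $h'=1$. All remaining conditions hold because $g,h$ span $\mathbb C$. ∎

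It is NP-complete to decide whether the vertices of a hypergraph can be colored with two colors so that every hyperedge contains both [20]. For each vertex $v$, introduce states $u_v,u'_v,w_v$ with
$$u_v\in\langle g\rangle,\qquad u_v\in\langle w_v\rangle,\qquad u'_v\in\langle h\rangle,\qquad u'_v\in\langle w_v\rangle.$$
For each hyperedge $E$, impose
$$g\in\langle u_v\mid v\in E\rangle,\qquad h\in\langle u'_v\mid v\in E\rangle.$$

If $g,h$ are independent, then $u_v$ and $u'_v$ cannot both be nonzero. Coloring $v$ according to whether $u_v=0$ then gives a valid two-coloring. Conversely, a valid two-coloring gives a solution by setting $(u_v,u'_v,w_v)$ equal to $(g,0,g)$ or $(0,h,h)$, according to the color of $v$.

These constraints use only $0,\ast,?$, and core (b) has exactly two other entries. Lemma 16 completes the proof. ∎

### F. Proof of Theorem 11

**Scalable alphabets.** Let $(A,B)$ be a member of the system in which every $S$ has been replaced by $\operatorname{sgn}S$. Then $(cA,cB)$ is a member of the original system for all sufficiently small $c>0$, or for all sufficiently large $c$. Scaling preserves controllability, and $S\subseteq\operatorname{sgn}S$. This proves the first assertion. In cases 1 and 2 we may now assume $\Gamma\subseteq\Sigma$.

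In case 1, after negation if necessary, the system is over $\{0,\ast,?,\oplus\}$. Replace $\oplus$ by $?$. If this enlarged system is controllable, so is the original one. Otherwise, one of its two graphs in Theorem 4 is not colorable. Let $W\neq\varnothing$ be the set of state nodes left white, and let $z$ be the indicator vector of $W$.

We use the following observation. Unless the symbols $\mathcal M_{ij}$, $i\in W$, consist of exactly one $\ast$ and otherwise zeros, we have
$$0\in\sum_{i\in W}\mathcal M_{ij}.$$
Indeed, if there is no $\ast$, choose all entries zero. If there is one, give every other nonzero symbol the value $1$ and let that $\ast$ cancel the sum.

If the first graph is not colorable, the observation applies to every column. So $z$ is a witness for $0$ in the original system.

If the second graph is not colorable, the observation applies to the columns $j\notin W$. For $j\in W$, some $\mathcal A_{ij}$ with $i\in W$ is nonzero, since otherwise $j$ would color itself. All nonzero symbols contain the positive numbers, so $1\in\sum_{i\in W}\mathcal A_{ij}$. Hence $z$ is a witness for $1$. This proves case 1.

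In case 2, $\Gamma$ contains $+$, or $-$, or both $\oplus$ and $\ominus$. After negation if necessary, one of the two cores is available. The reduction of Section VI-E proves hardness, and Theorem 8 gives membership in coNP.

**Nonscalable alphabets.** Membership in $\forall\mathbb R$ follows by writing the existence of an uncontrollable member as an existential sentence over the reals.

Some interval $P\in\Gamma$ is not closed under multiplication by $(0,1]$, so its closure does not contain $0$. After negating $\Gamma$ if necessary, we have $a:=\inf P>0$. In particular, core (a) is available.

Some interval $J\in\Gamma$ is not closed under multiplication by $[1,\infty)$. Hence $b:=\sup(\epsilon J)$ is finite and positive for some $\epsilon\in\{\pm1\}$.

**Lemma 17.** *There is a fixed finite list of constraints over $\Gamma$, in real unknowns $x,y$ and auxiliary unknowns, that is solvable for the auxiliary unknowns exactly when $x\in Ky$. Here either $K=\{1\}$, or $(1-\delta,1)\subseteq K\subseteq(0,1)$ for some $\delta\in(0,1)$.*

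*Proof.* If $\Gamma$ contains a nonzero point $\{c\}$, use $cx+cu=0$ and $cu+cy=0$. Otherwise, $P$ and $J$ have nonempty interior.

The constraint $0\in Pu+Pv$ forces $\operatorname{sgn}u=-\operatorname{sgn}v$. It allows all ratios $-u/v$ in a neighborhood of $1$. Chains of such constraints can therefore force two unknowns to have equal signs, or opposite signs, while allowing $|u/v|$ to range over any prescribed compact subset of $(0,\infty)$.

Let $\tau=b/a$. For disjoint nonempty sets $U,V$ of unknowns, let $[U,V]$ be the constraint
$$0\in\sum_{u\in U}Pu+\sum_{v\in V}Jv.$$
Suppose that the unknowns in $U$ have sign $\sigma\ne0$ and those in $V$ have sign $-\epsilon\sigma$. Then $[U,V]$ implies
$$\sum_{u\in U}|u|\le\tau\sum_{v\in V}|v|.$$
Conversely, $[U,V]$ holds if $\sum_U|u|=\rho\tau\sum_V|v|$ with $\rho<1$ sufficiently close to $1$. To see this, use the coefficients $a/\sqrt\rho\in P$ and $\epsilon b\sqrt\rho\in J$.

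Since $\tau$ is rational, there are positive integers $k,l$ with $k/l=\tau^4$. Introduce unknowns $u_1,\dots,u_k$, $v_1,\dots,v_l$ and $t$. By chains, force $x$ and each $v_j$ to have the sign of $y$. Likewise, force $t$ and each $u_i$ to have the sign of $-\epsilon y$. For all $i,j$, impose
$$[\{x\},\{u_i\}],\qquad [\{u_1,\dots,u_k\},\{v_1,\dots,v_l\}],\qquad [\{v_j\},\{t\}],\qquad [\{t\},\{y\}].$$

If $y=0$, all unknowns vanish. If $y\ne0$, then
$$k|x|\le\tau\sum_i|u_i|\le\tau^2\sum_j|v_j|\le\tau^3l\,|t|\le\tau^4l\,|y|=k|y|,$$
so $0<x/y\le1$.

Conversely, for $\rho<1$ close to $1$, take
$$y=1,\qquad |t|=\rho\tau,\qquad |v_j|=(\rho\tau)^2,\qquad |u_i|=(\rho\tau)^3l/k,\qquad x=\rho^4.$$
These values range over a compact set bounded away from zero, so they give a solution if the chains are long enough.

By homogeneity, the list defines a relation $x\in K_0y$ with $(1-\delta,1)\subseteq K_0\subseteq(0,1]$. If $1\notin K_0$, take $K=K_0$. If $1\in K_0$, add a second copy with $x$ and $y$ interchanged, which gives $K=\{1\}$. ∎

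We return to complex unknowns, with $g,h$ independent as in Lemma 16. Independence of two states $u,v$ can be imposed by $g\in\langle u,v\rangle$ and $h\in\langle u,v\rangle$, omitting any relation that holds trivially.

For distinct states $p,p',w$, let $Q(p,p'\mid w)$ be a copy of the list in Lemma 17 with $x=p$, $y=p'$ and fresh auxiliary states, in which the term $?w$ is added to every constraint. Suppose that $w\ne0$, and let $f:\mathbb C\to\mathbb R$ be real-linear with kernel $\langle w\rangle$. A modified constraint holds exactly when the original one holds for the images under $f$. Since $f$ is onto,
$$Q(p,p'\mid w)\ \text{is solvable}\iff f(p)\in Kf(p'). \tag{5}$$

*The case $K=\{1\}$.* We reduce from the following problem. Given a set of triples from $\{1,\dots,k\}$, are there $k$ distinct points in the real plane for which exactly these triples are collinear? This is real representability of matroids of rank three, after removing loops and parallel copies. It is $\exists\mathbb R$-hard [21].

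Introduce states $p_i$, and states $w_{ij}$ for $i<j$. For each pair $i<j$, require that $p_i,p_j$ are independent, that $p_i,w_{ij}$ are independent, and that $Q(p_i,p_j\mid w_{ij})$ holds. By (5), $w_{ij}$ is then a nonzero real multiple of $p_i-p_j$.

For $i<j<l$, impose $w_{ij}\in\langle w_{il}\rangle$ if the triple is listed, and independence of $w_{ij},w_{il}$ if it is not. Any solution gives the required points $p_i$. Conversely, given such points, translate them so that no line through two of them contains the origin, and put $w_{ij}=p_i-p_j$. This gives a solution.

*The case $(1-\delta,1)\subseteq K\subseteq(0,1)$.* We reduce from the following problem. A sign $\chi_{ijl}\in\{+,-\}$ is given for each triple $i<j<l$ from $\{1,\dots,k\}$. Are there points $(x_i,y_i)$ with $x_1<\dots<x_k$ such that $\sigma_{jl}-\sigma_{ij}$ always has sign $\chi_{ijl}$? Here $\sigma_{ij}$ is the slope between points $i$ and $j$.

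Under point–line duality, this is stretchability of simple pseudoline arrangements, with the lines numbered by slope. It is $\exists\mathbb R$-hard by the theorem of Mnëv and Shor [22], [23]; see also [10].

Introduce states $p_i=x_ig+y_ih$. Impose $Q(p_i,p_{i+1}\mid h)$ for $i<k$, and $Q(p_k,g\mid h)$. By (5), these force
$$0<x_1<\dots<x_k<1.$$

For each triple $i<j<l$, introduce a new state $w$ that is independent of $h$. Then $w$ is a multiple of $g+\sigma h$ for some $\sigma\in\mathbb R$, and we may take $f(xg+yh)=y-\sigma x$. Impose $Q(p_j,h\mid w)$, which gives $f(p_j)>0$. Then distinguish two cases.

- If $\chi_{ijl}=-$, impose $Q(p_i,p_j\mid w)$ and $Q(p_l,p_j\mid w)$. These give $f(p_i),f(p_l)<f(p_j)$, that is, $\sigma_{ij}>\sigma>\sigma_{jl}$.
- If $\chi_{ijl}=+$, impose $Q(p_j,p_i\mid w)$ and $Q(p_j,p_l\mid w)$. These give $\sigma_{ij}<\sigma<\sigma_{jl}$.

Hence any solution realizes $\chi$.

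Conversely, start from a realization. Move the $x_i$ into $(1-\delta,1)$ by an increasing affine map, and replace each $y_i$ by $1-\delta/2+\eta y_i$ with $\eta>0$ small. The signs are preserved, and all slopes are $O(\eta)$. For each triple, take $\sigma$ halfway between $\sigma_{ij}$ and $\sigma_{jl}$. All values $f(p_i)$ then lie in $(1-\delta,1)$. The ratio of a smaller to a larger number in $(1-\delta,1]$ lies in $(1-\delta,1)\subseteq K$. So all constraints can be satisfied, by (5).

Both constructions have polynomial size. By Lemma 16, uncontrollability is $\exists\mathbb R$-hard, which proves case 3. ∎

## VII. Conclusions

We have extended the characterization of strong structural controllability in [1] from three symbols to all seven sign symbols. The two rank tests become $2\Phi(n)$ tests, none of which can be spared, and each is equivalent to a coloring condition. This characterizes sign controllability and sign stabilizability without any assumption on the spectrum. The conditions can be checked in polynomial time for graphs of bounded treewidth, and controllability can also be checked in polynomial time for self-damped signed systems with a bounded number of inputs. For interval alphabets, we have determined when the problem is polynomial, when it is coNP-complete and when it is $\forall\mathbb R$-complete.

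Two questions are left open. Our hardness proofs use many inputs, and we do not know the complexity for a fixed number of inputs without the assumptions of Theorem 10. We have also not classified alphabets that contain disconnected symbols other than $\ast$.
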